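\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ci}{c}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Commensurability growth versus subgroup growth]{Commensurability growth versus subgroup growth in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


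\begin{abstract}
The full commensurability growth function of a lattice $\Gamma$ counts the subgroups of the ambient Lie group whose commensurability index with $\Gamma$ is at most $n$. For lattices commensurable with $\SL_d(\Z)$ we prove that it is equivalent to the subgroup growth of $\Gamma$. This removes the polynomial factor from an estimate of Bou-Rabee, Kaletha and Studenmund and answers their question for these groups. For every Chevalley group of rank at least two we find the second-order term in the logarithm of both functions. Assuming Chowla's conjecture on the least prime in a progression, we show that outside type $A$ no polynomial factor suffices.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{commensurability index} of subgroups $\Delta_1,\Delta_2$ of a group is
\[
\ci(\Delta_1,\Delta_2)=[\Delta_1:\Delta_1\cap\Delta_2]\,[\Delta_2:\Delta_1\cap\Delta_2].
\]
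For a pair $\Gamma\le\cG$, the \emph{full commensurability growth function} $\CG_n(\Gamma,\cG)$ of \cite{BS,BKS} is the number of $\Delta\le\cG$ with $\ci(\Gamma,\Delta)\le n$. It dominates the subgroup growth function $s_n(\Gamma)=\CG_n(\Gamma,\Gamma)$ of \cite{LS}, and this article asks by how much. We compare functions as in \cite{BKS}: $f\preceq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$, and $f\simeq g$ means that $f\preceq g\preceq f$.

Let $G$ be a Chevalley group scheme over $\Z$, so that $G$ is split, simple and simply connected. An \emph{arithmetic lattice} is a subgroup $\Gamma\le G(\R)$ commensurable with $G(\Z)$. The main theorem of Bou-Rabee, Kaletha and Studenmund \cite{BKS} states that
\begin{equation}\label{eq:BKS}
s_n(\Gamma)\le \CG_n(\Gamma,G(\R))\preceq n^M s_n(\Gamma)
\end{equation}
for some $M$. They ask for an exponent $N$ with $\CG_n(\Gamma,G(\R))\simeq n^Ns_n(\Gamma)$. Our main result gives $N=0$ for the special linear groups (proved in \S\ref{sec:SL}).

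\begin{theorem}\label{thm:main}
Let $G=\SL_d$ with $d\ge2$. Then for every arithmetic lattice $\Gamma$,
\[
\CG_n(\Gamma,G(\R))\simeq s_n(\Gamma).
\]
\end{theorem}

For $d\ge3$ this is much finer than what is known about $s_n$ itself. Goldfeld, Lubotzky and Pyber \cite{GLP} and Lubotzky and Nikolov \cite{LN} proved that in rank at least two
\[
\log s_n(\Gamma)\sim\gamma\,\frac{(\log n)^2}{\log\log n},\qquad
\gamma=\frac{(\sqrt{\rho(\rho+1)}-\rho)^2}{4\rho^2},
\]
where $\rho$ is half the Coxeter number. The same asymptotic for $\CG_n$ is deduced from \eqref{eq:BKS} in \cite{BKS}. Belolipetsky and Lubotzky \cite{BL} obtained it for the number of conjugacy classes of non-uniform lattices in most higher rank simple Lie groups. Theorem \ref{thm:main} requires a description of a typical subgroup, and for this we find the next term, in every type (see \S\ref{sec:semisimple}).

\begin{theorem}\label{thm:second}
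Let $G$ have rank at least two and let $\Gamma$ be an arithmetic lattice. Then each of $\log s_n(\Gamma)$ and $\log\CG_n(\Gamma,G(\R))$ equals
\[
\frac{\gamma\,(\log n)^2}{\log\log n-\log\log\log\log n+O(1)}.
\]
\end{theorem}

We also show that replacing $n$ by a large constant multiple multiplies $s_n(G(\Z))$ by a factor whose logarithm has order $\log n/\log\log n$ (Proposition \ref{prop:regular}). In particular, $N=0$ is the only possible exponent for $\SL_d$ when $d\ge3$.

One would like Theorem \ref{thm:main} for every $G$, but this is incompatible with a standard conjecture. \emph{Chowla's conjecture} \cite{Ch} asserts that, for every $\varepsilon>0$ and all large $q$, each reduced class modulo $q$ contains a prime less than $q^{1+\varepsilon}$. The next theorem, proved in \S\ref{sec:other}, is our only conditional result.

\begin{theorem}\label{thm:other}
Assume Chowla's conjecture, and let $G$ be a Chevalley group scheme not of type $A$. Then there is $\delta>0$ such that, for infinitely many $n$,
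\[
\CG_n(G(\Z),G(\R))\ge \exp\big((\log n)^{1+\delta}\big)\,s_n(G(\Z)).
\]
Hence $\CG_n(G(\Z),G(\R))\preceq n^Ms_n(G(\Z))$ fails for every $M$.
\end{theorem}

Under the conjecture, then, the exponent $N$ exists exactly in type $A$, and \eqref{eq:BKS} is false in the other types. The proof of \eqref{eq:BKS} in the arXiv version of \cite{BKS} takes the maximal lattices to fall into finitely many conjugacy classes. This holds only when the covolume is bounded: changing the parahoric subgroup at one prime $p$ gives maximal lattices whose covolume grows with $p$. Theorem \ref{thm:other} comes from such changes, made at many primes. We do not use \eqref{eq:BKS}.

We follow \cite{LN} in reducing to abelian groups by the Larsen--Pink theorem, and \cite{GLP} in producing subgroups from Borel subgroups and primes in a progression. The new ingredients are a sharp and stable solution of the abelian extremal problem of \cite{GLP}, and a method of altering typical subgroups at a few primes.

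\section{Basic properties}\label{sec:basic}

Except in \S\ref{sec:SL2}, $G$ has rank $r\ge2$. Let $\Phi$ be its root system and $h=|\Phi|/r=2\rho$ its Coxeter number. We take $n$ large. Implied constants depend on $G$ and on parameters already fixed. Put
\[
L=\log n,\quad \ell=\log L,\quad m=\frac L\ell,\quad \ell^*=\ell-\log\log\ell,\quad F=\frac{\gamma L^2}{\ell^*},\quad \lambda=2\gamma m .
\]
With $\sigma=\sqrt{\rho(\rho+1)}-\rho\in(0,\frac12)$ and $\kappa=\rho/\sigma$ we have
\[
\sigma^2=\rho(1-2\sigma),\qquad \lambda=(1-2\sigma)\frac mh,\qquad \kappa\lambda=\sigma\frac mh,\qquad h<\kappa<h+\tfrac12 .
\]
Write $\Gamma_0=G(\Z)$, $s_n=s_n(\Gamma_0)$ and $\CG_n=\CG_n(\Gamma_0,G(\R))$, allowing real $n$. Let $K_p=G(\Z_p)$ and $K=\prod K_p$. Let $K_S$ and $K^S$ be the products over $p\in S$ and $p\notin S$. Principal congruence subgroups are written $K(N)$, $K_p(N)$, and so on. We use the following known facts.

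\begin{itemize}
\item[(F1)] Taking closures identifies arithmetic lattices in $G(\Q)$ with compact open subgroups of $G(\A_f)$, preserving indices \cite{Mat}. A subgroup of index $n$ in $\Gamma_0$ contains $\Gamma_0(N)$ for some $N\ll n$ \cite[\S6.1]{LS}, and $N$ has $O(m)$ prime factors. The commutator subgroup of $K(N)$ contains $K(N')$ for some $N'\ll N^2$.
\item[(F2)] Compact subgroups of $G(\Q_p)$ are topologically generated by $O(1)$ elements, uniformly in $p$ \cite{LS}.
\item[(F3)] A finite linear group of bounded degree in characteristic $p$ with no nontrivial normal $p$-subgroup has a normal subgroup of bounded index that is a central product of an abelian $p'$-group and quasisimple groups of Lie type in characteristic $p$ (\cite{LP}, in the form used in \cite[\S2]{LN}).
\item[(F4)] $\ci(\Delta_1,\Delta_3)\le\ci(\Delta_1,\Delta_2)\ci(\Delta_2,\Delta_3)$ \cite[\S1]{BKS}.
\end{itemize}

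Normalize Haar measure by $\mu(K_p)=1$. A compact subgroup of $G(\Q_p)$ lies in a parahoric subgroup $P$. If $P^+$ is the pro-$p$ radical, then $P/P^+=\mathbf H(\F_p)$ for a split reductive group $\mathbf H$ of rank $r$ with root system $\Psi\subset\Phi$. Moreover $\mu(P)\le1$ and $\mu(P)^{-1}\asymp p^{(|\Phi|-|\Psi|)/2}$; see \cite{Ti}.

Every arithmetic lattice lies in the group $\cC$ of elements of $G(\R)$ whose image is in $G^{\ad}(\Q)$ \cite{Bo}. The connecting homomorphism $\partial:\cC\to H^1(\Q,Z(G))$ has kernel $G(\Q)$. Let $\cG_p$ be the preimage of $G^{\ad}(\Q_p)$ in $G(\overline{\Q}_p)$. It contains $G(\Q_p)$ with bounded index. Fixing embeddings $\overline\Q\to\overline\Q_p$ gives maps $\cC\to\cG_p$.

\begin{lemma}\label{lem:roots}
If $\Psi'\subset\Phi$ spans a space of dimension $j$, then $|\Psi'|\le hj$, with equality only if $\Psi'=\emptyset$ or $\Psi'=\Phi$.
\end{lemma}

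\begin{proof}
By irreducibility, $\sum_{\alpha\in\Phi}(\alpha,v)^2/(\alpha,\alpha)=h(v,v)$ for all $v$. Sum over an orthonormal basis of the span. Each root of $\Psi'$ contributes $1$. Equality forces all other roots to be orthogonal to $\Psi'$.
\end{proof}

Let $f_e$ be the $e$th cyclotomic polynomial, and let $p_0$ be a large constant. By (F3), for $p>p_0$ no simple group of Lie type in characteristic $p$ is a section of a compact subgroup of $\cG_{p'}$ with $p'\ne p$.

\begin{lemma}\label{lem:local}
Let $D\le\cG_p$ be compact and open. Let $P$ be minimal among the parahoric subgroups containing $D\cap G(\Q_p)$, and put $U=D\cap P^+$. Then $U$ is normal in $D$, and $D$ has closed normal subgroups $X\le D^\circ$, with $U\le D^\circ\le P$ and $[D:D^\circ]\ll1$, such that the following hold.
\begin{itemize}
\item[(a)] $X=1$ if $p\le p_0$, and $X$ is trivial in every quotient of $D$ that has no composition factor of Lie type in characteristic $p$.
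\item[(b)] $Y=D^\circ/XU$ embeds in a product $Z$ of at most $r$ cyclic groups of orders $f_e(p)$, with $e\ll1$.
\item[(c)] $\mu(D^\circ)^{-1}\gg|Z|^\rho\,[Z:Y]\,[P^+:U]\,p^{1/2}$. The factor $p^{1/2}$ is omitted in two cases: if $P$ is an Iwahori subgroup, when the orders in \textup{(b)} are $p-1$; and if $P$ is hyperspecial and $P\le D$, when $Z=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The image $\bar D$ of $D\cap P$ in $\mathbf H(\F_p)$ lies in no proper parabolic subgroup, so it has no nontrivial normal $p$-subgroup \cite{BT}. Thus $U$ is the largest normal pro-$p$ subgroup of $D\cap G(\Q_p)$. For $p\le p_0$ take $D^\circ=U$ and $X=Z=1$.

Let $p>p_0$. By (F3), the subgroup $X_0\le\bar D$ generated by the $p$-elements is a central product of quasisimple groups of Lie type. For a suitable bounded $e$, the $e$th powers in the centralizer of $X_0$ generate a characteristic abelian $p'$-group $Y_0$ with $[\bar D:Y_0X_0]\ll1$. We may replace $Y_0$ by any bounded power of it.

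Since $Y_0$ normalizes a maximal $\F_p$-torus $\mathbf T$ \cite[II.5.16]{SS}, one replacement puts $Y_0$ in $\mathbf T$. Let $\mathbf M$ be the connected centralizer of $Y_0$ and $\Psi'\subset\Psi$ its root system. The connected center of $\mathbf M$ has dimension $\tau=r-\rank\Psi'$. Up to an isogeny of bounded degree, it is a product of tori whose groups of points are cyclic of order $f_e(p)$. Let $Z$ be the product of these cyclic groups. After a second replacement $Y_0$ lies in the image of $Z$, so its quotients embed in $Z$.

Let $D^\circ$ be the preimage of $Y_0X_0$. Let $X$ be the smallest closed normal subgroup of the preimage of $X_0$ with pro-$p$ quotient. Then (a) and (b) hold. As $X_0$ lies in the derived group of $\mathbf M$, we have $|Y_0X_0|\ll|Y|p^{r-\tau+|\Psi'|}$. Therefore
\begin{equation}\label{eq:volume}
\mu(D^\circ)^{-1}\gg p^u\,[Z:Y]\,[P^+:U],\qquad u=\tfrac12(|\Phi|+|\Psi|)-|\Psi'| .
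\end{equation}
Now $|Z|\asymp p^\tau$ and $2(u-\rho\tau)=(|\Psi|-|\Psi'|)+(h(r-\tau)-|\Psi'|)$. By Lemma \ref{lem:roots} this integer is positive unless $\Psi=\Psi'$ is $\emptyset$ or $\Phi$. In the first case $P$ is an Iwahori subgroup. In the second, $P$ is hyperspecial and $Z=1$, and either $P\le D$ or $\bar D$ is a proper subgroup, of index $\gg p$. This proves (c).
\end{proof}

We now attach an abelian group to each $\Delta$ with $\ci(\Delta,\Gamma_0)\le n$. Choose $N\ll n$, divisible by $6|Z(G)|$, with $\Gamma_0(N)\le\Delta$. For $p\nmid N$ the image of $\Delta$ in $G^{\ad}(\Q_p)$ fixes the unique point of the building fixed by $K_p$, so it lies in $G^{\ad}(\Z_p)$. Thus $\partial\Delta$ lies in the group $\mathcal V$ of classes unramified outside $N$, which has order $e^{O(m)}$.

Let $\bar\Delta$ be the closure of $\Delta$ in $\mathcal V\times\prod_{p\mid N}\cG_p$. It determines $\Delta$: if two such groups have the same closure, each element of one agrees with an element of the other up to a factor in $\Gamma_0(N)$. Call $N$, together with the projections $D_p$ of $\bar\Delta$, the \emph{frame} of $\Delta$. Fix the objects of Lemma \ref{lem:local} for each possible $D_p$, and put
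\[
E=\mathcal V\times\prod D_p,\quad E^\circ=\prod D_p^\circ,\quad U=\prod U_p,\quad Y=\prod Y_p\le Z=\prod Z_p .
\]
Let $B\le Y$ be the image of $\Delta^\circ=\bar\Delta\cap E^\circ$. Finally put
\[
\xi=\sum_{p\mid N}\xi_p,\qquad \xi_p=\log[P_p^+:P_p^+\cap\bar\Delta]+\tfrac12\log p,
\]
omitting $\frac12\log p$ in the two special cases of Lemma \ref{lem:local}(c).

\begin{lemma}\label{lem:reduce}
For the groups $\Delta$ with $\ci(\Delta,\Gamma_0)\le n$:
\begin{itemize}
\item[(a)] there are $n^{O(1)}$ frames;
\item[(b)] $\rho\log|Z|+\log[Z:B]+\xi\le L+O(m)$;
\item[(c)] at most $e^{O(m^2)}$ groups have a given frame and a given $B$;
\item[(d)] at most $e^{O(m^2)}$ groups have a given intersection with $G(\Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p^j$ exactly divide $N$. Then $[D_p:K_p(N)]\le p^{O(j)}$, so every $g\in D_p$ satisfies $[K_p:K_p\cap gK_pg^{-1}]\le p^{O(j)}$. By the Cartan decomposition, such $g$ fill $p^{O(j)}$ cosets of $K_p(N)$. Now (F2) gives (a).

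The group $D_p/(D_p\cap\bar\Delta)$ is a quotient of the projection of $\bar\Delta$ to the other factors. Hence $X_p\le\bar\Delta$ by Lemma \ref{lem:local}(a), and $[E^\circ:\Delta^\circ]=[Y:B]\prod[U_p:U_p\cap\bar\Delta]$. Since $[E:E^\circ]\le e^{O(m)}$, we have $\mu(\Delta^\circ)^{-1}\le ne^{O(m)}$. Multiplying the bounds of Lemma \ref{lem:local}(c) gives (b).

For (c), divide $D_p$ by $X_p$ and by a term of the Frattini series of $U_p$ that lies in $K_p(N)$ and has index $p^{O(j)}$. Then $|E|\le n^{O(1)}$ and $E^\circ=\prod(U_p\rtimes Y_p)$ is solvable.

We first count the possible $\Delta^\circ$. For a prime $q$, let $Y_{(q)}$ be the Sylow $q$-subgroup of $Y$. The groups $U_q\times Y_{(q)}$ form a Sylow system of $E^\circ$. By P.~Hall's theorem, some conjugate of $\Delta^\circ$ is generated by its intersections $\Delta_{(q)}$ with them. The subgroup $\Delta_{(q)}\cap Y_{(q)}$ of $B_{(q)}$ has a quotient that is a section of $U_q$, hence generated by $O(1)$ elements. By duality it can be chosen in $|B_{(q)}|^{O(1)}$ ways. Then $O(1)$ further elements generate $\Delta_{(q)}$. So there are $n^{O(1)}$ possibilities for $\Delta^\circ$.

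Now fix $\Delta^\circ$. The group $\bar\Delta$ is generated by $O(1)$ elements and the kernel of its projection to the factors at bounded primes. We may therefore discard those factors and assume that $|U|$ is prime to $[E:E^\circ]$. The image $\Theta$ of $\bar\Delta$ in $E/E^\circ$ has $e^{O(m^2)}$ possibilities. Given $\Theta$, the number of possibilities for $\bar\Delta U$ is at most the number of cocycles $\Theta\to Y/B$, where $B$ is still the image of $\Delta^\circ$. Filter $Y/B$ by the primes. Each of the $O(m)$ pieces is a quotient $Y'$ of some $Y_p$, and a subgroup $\Theta'$ of bounded index acts trivially on it. It contributes at most
\[
|Y'|^{O(1)}\,|\Hom(\Theta',Y')|\le|Y'|^{O(1)}e^{O(m)}
\]
cocycles, so the total is $e^{O(m^2)}$. Given $\bar\Delta U$ and $\Delta^\circ$, apply the Schur--Zassenhaus theorem to $N_{\bar\Delta U}(\Delta^\circ)/\Delta^\circ$. It leaves at most $|U|$ possibilities for $\bar\Delta$. This proves (c).

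The frame and $\Delta\cap G(\Q)$ determine $B$, so (d) follows from (a) and (c).
\end{proof}

\section{The abelian case}\label{sec:abelian}

The letter $\nu$ denotes a prime power, and $\Lambda$ is von Mangoldt's function. For a finite abelian group $Y$, let $r_\nu(Y)$ be the number of invariant factors divisible by $\nu$. Then
\[
\log|Y|=\sum_\nu\Lambda(\nu)r_\nu(Y),\qquad \log|\Hom(Y,A)|=\sum_\nu\Lambda(\nu)r_\nu(Y)r_\nu(A).
\]
Let $A$ be a quotient of a finite abelian group $Z$, and put $m_\nu=r_\nu(Z)$ and $k_\nu=r_\nu(A)$. By Birkhoff's formula \cite{Bu}, the number of $B\le Z$ with $Z/B\cong A$ is
\begin{equation}\label{eq:birkhoff}
\alpha(Z,A)=e^{V}\prod_{\nu:\,k_\nu>0}\theta_\nu,\qquad V=\sum_\nu\Lambda(\nu)k_\nu(m_\nu-k_\nu).
\end{equation}
Here $1\le\theta_\nu<4$, and for $\nu=q^i$ the factor $\theta_\nu$ depends only on $q,m_\nu,k_\nu,k_{q\nu}$.

\begin{lemma}\label{lem:extremal}
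Let $Z=\prod_{i=1}^M\Z/x_i$, where $x_i\ge2$ and no integer occurs more than $O(1)$ times. Suppose that
\[
\rho\log|Z|+\log|A|+\xi\le L+O(m),
\]
where $\xi\gg\sum\log x_i$, the sum being over those $i$ for which $x_i+1$ is not prime. Then $V\le F+O(m^2)$.

Suppose also that $V\ge F-O(m^2)$. Then $\xi\ll m$, $M=m/h+O(m/\sqrt\ell)$, and there is an integer $Q$ such that
\begin{gather}
\log Q\asymp\ell,\qquad \sum_{q\le\ell,\ q\nmid Q}\frac1q\ll1\quad(q\text{ prime}),\label{eq:Q}\\
\sum_{\nu\mid Q}\Lambda(\nu)\Big(m_\nu-\frac mh\Big)^2+\sum_\nu\Lambda(\nu)\big(k_\nu-\kappa\lambda 1_{\nu\mid Q}\big)^2\ll m^2 .\label{eq:stable}
\end{gather}
\end{lemma}

\begin{proof}
We have $M\ll m$ and $V\le M\log|A|$, so we may assume $M\asymp m$. Put $\lambda'=(1-2\sigma)M$, $u_\nu=m_\nu/M$, $k_\nu^*=\frac12(m_\nu-\lambda')_+$ and
\[
g(u)=u-\frac{(u-1+2\sigma)_+^2}{4\sigma^2}.
\]
Since $\lambda'\rho M=\sigma^2M^2$, completing the square gives
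\[
k_\nu(m_\nu-k_\nu)-\lambda'k_\nu\le (k_\nu^*)^2-(k_\nu-k_\nu^*)^2
=\lambda'\rho\big(m_\nu-Mg(u_\nu)\big)-(k_\nu-k_\nu^*)^2 .
\]
With $\Omega=\sum\Lambda(\nu)g(u_\nu)$ it follows that
\begin{equation}\label{eq:lagrange}
V\le\lambda'(L-\xi-\rho M\Omega)-\sum\Lambda(\nu)(k_\nu-k_\nu^*)^2+O(m^2).
\end{equation}

The function $g$ is concave, $g(0)=g(1)=0$, and $g'(1)=1-1/\sigma<-1$. Fix $\theta>1$ and a small $\eta>0$ such that $g(u)\ge(\theta+\eta)(1-u)$ on $[1-\eta,1]$. Let $Q$ be the least common multiple of the $\nu$ with $u_\nu\ge1-\eta$, and let $QQ'$ be that of the $\nu$ with $u_\nu>1-2\sigma$. Then $\log(QQ')\ll\log|Z|/M\ll\ell$. Write
\[
x_i=(Q/e_i)\,a_iy_i,\qquad Q/e_i=\gcd(x_i,Q),\qquad (Q/e_i)a_i=\gcd(x_i,QQ'),
\]
so that $a_i\mid Q'$. Splitting $\Omega$ into the three ranges of $u_\nu$ gives, for a constant $c_1>0$,
\[
\Omega\ge\frac1M\sum_i\log(y_ie_i^\theta)+2c_1\log Q'+c_1\sum_{\nu\mid Q}\Lambda(\nu)(1-u_\nu).
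\]
Put $w_i=y_ie_i^\theta$ if $x_i+1$ is prime, and $w_i=y_ie_i^\theta x_i^{\eta'}$ otherwise. Here $\eta'>0$ is so small that the extra factors add at most $\xi/(2\rho)$ to $\sum\log w_i$. Let $\tau(Q')$ be the number of divisors of $Q'$. We claim that for $W\ge1$,
\begin{equation}\label{eq:count}
\#\{i:w_i\le W\}\ll\frac{\omega W}{\log 2W},\qquad \omega=\frac Q{\varphi(Q)}\cdot\frac{\tau(Q')Q'}{\varphi(Q')}.
\end{equation}
When $x_i+1$ is prime, fix $e_i=e$ and $a_i=a$, and apply the Brun--Titchmarsh inequality $\pi(x;q,1)\le 2x/(\varphi(q)\log(x/q))$ \cite{MV} with $q=Qa/e$. The sum over $e$ is under control because $\theta>1$. For the other $i$, either $x_i\le\sqrt W$ or $y_ie_i^\theta\le W^{1-\eta'/2}$, and these number $O(\sqrt W+\tau(Q')W^{1-\eta'/2})$. This proves the claim.

Since $\omega=L^{o(1)}$ and $M\log M\asymp L$, \eqref{eq:count} shows that $w_i\le L/(\omega t)$ for only $O(M/\sqrt t)$ indices, for every $t\ge1$. Thus $\frac1M\sum\log w_i\ge\ell-\log\omega-O(1)$. Also
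\[
\log\omega\le\log\log\ell-\delta_Q+c_1\log Q'+O(1),\qquad \delta_Q=\log\log\ell-\log\frac Q{\varphi(Q)},
\]
and $\delta_Q\ge-O(1)$ because $\log Q\ll\ell$. Substitute in \eqref{eq:lagrange} and use
\[
\lambda'(L-\rho M\ell^*)=F-\sigma^2\ell^*\Big(M-\frac L{h\ell^*}\Big)^2 .
\]
We obtain
\begin{multline*}
F-V+O(m^2)\ge\sigma^2\ell^*\Big(M-\frac L{h\ell^*}\Big)^2+\frac{\lambda'\xi}2+\sum\Lambda(\nu)(k_\nu-k_\nu^*)^2\\
+\sigma^2M^2\Big(\delta_Q+c_1\log Q'+c_1\sum_{\nu\mid Q}\Lambda(\nu)(1-u_\nu)\Big).
\end{multline*}
This proves the upper bound.

If $V\ge F-O(m^2)$, every term on the right is $O(m^2)$. This gives the claims on $\xi$ and $M$, and $Q'\ll1$. It also gives \eqref{eq:stable}, because $k_\nu^*=\sigma M-\frac12(M-m_\nu)$ for $\nu\mid Q$ and $k_\nu^*=0$ for $\nu\nmid QQ'$. The bound $\delta_Q\ll1$ and Mertens' theorem give the second part of \eqref{eq:Q}, since $Q$ has $O(\ell)$ prime factors. Finally, by \eqref{eq:stable} and Cauchy--Schwarz, the $\nu\nmid Q$ contribute $O(m^2\sqrt\ell)$ to $V\gg m^2\ell$. Hence $\log Q\gg\ell$.
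\end{proof}

\section{The semi-simple case}\label{sec:semisimple}

Let $S$ be a finite set of primes, and let $I\le K_S$ be a product of Iwahori subgroups. Put $T_S=I/I^+\cong\prod_{p\in S}(\Z/(p-1))^r$. Let $J\le K^S$ be open and let $A$ be a quotient of $T_S$, taken up to isomorphism. The \emph{family} $\cF=(S,I,J,A)$ consists of the groups $H$ with $I^+\le H\le I\times J$ that project onto $J$ and satisfy $I/(H\cap I)\cong A$. Such an $H$ amounts to a subgroup $B\le T_S$ and a homomorphism $J\to T_S/B\cong A$. Hence
\begin{equation}\label{eq:family}
|\cF|=\alpha(T_S,A)\,|\Hom(J,A)|,\qquad [K:H]=[K_S:I]\,|A|\,[K^S:J].
\end{equation}
A subgroup of index $n^{O(1)}$ lies in at most $e^{O(m)}$ families. Indeed, it determines the family once $S$ is given, and the primes of $S$ divide its level.

\subsection{Proof of Theorem \ref{thm:second}}

Lemmas \ref{lem:reduce} and \ref{lem:extremal} and formula \eqref{eq:birkhoff} give $\log\CG_n\le F+O(m^2)$, as there are $n^{O(1)}$ possible groups $A$. By (F4) the same bound holds for every $\Gamma$.

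For the lower bound we use a case of the modified Bombieri--Vinogradov theorem \cite[Theorem 4.2]{BFM}. For large $x$ there is a number $z$, equal to $1$ or a prime, with the following property. If $q_0$ is the product of the primes up to $\sqrt{\log x}$ other than $z$, then
\[
\sum_{\substack{Q\le2x^\sigma\\ q_0\mid Q,\ (Q,z)=1}}\Big|\psi(x;Q,1)-\frac{\psi(x)}{\varphi(Q)}\Big|\ll\frac x{\varphi(q_0)\log x}.
\]
The sum of $1/\varphi(Q)$ over the admissible $Q\ge x^\sigma$ is $\gg1/\varphi(q_0)$. So some $Q\asymp x^\sigma$ satisfies $\pi(x;Q,1)\gg x^{1-\sigma}\log\log x/\log x$.

Take $\log x=\ell^*/(1-\sigma)+C$ with $C$ a large constant, so that there are at least $m$ such primes. Let $S$ consist of $M/r$ of them, and let $A=(\Z/Q)^{\lfloor\sigma M\rfloor}$ and $J=K^S$. The members of this family have index at most
\[
\exp\big(M(\sigma^2+\rho)\log x+O(M)\big)=\exp\big(M(h\ell^*+O(1))\big).
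\]
This is at most $n$ for a suitable $M=L/(h\ell^*)-O(m/\ell)$. Then $V=\sigma^2M^2\ell^*+O(m^2)=F+O(m^2)$. The primes of $S$ are large, so these groups have distinct intersections with any fixed $\Gamma_0(N_1)\le\Gamma$. Hence $\log s_n(\Gamma)\ge F-O(m^2)$. \qed

\subsection{Typical subgroups}

\begin{proposition}\label{prop:typical}
Fix $C_0>0$. All but $e^{F-C_0m^2}$ of the subgroups of index at most $n$ in $K$ lie in a family $(S,I,J,A)$ with the following properties, where the constants depend on $C_0$.
\begin{itemize}
\item[(a)] The index lies between $ne^{-O(m)}$ and $n$, and the primes of $S$ exceed $\sqrt L$.
\item[(b)] $J$ and all members contain $K^S(N_2)$ for some $N_2\le e^{O(m)}$.
\item[(c)] The pair $(T_S,A)$ satisfies the conclusions of Lemma \ref{lem:extremal} for some $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:reduce} and \ref{lem:extremal} we may keep only the subgroups $H$ with $\xi\ll m$. By Theorem \ref{thm:second} we may keep only those of index at least $ne^{-O(m)}$. Let $S$ be the set of $p>\sqrt L$ for which $P_p$ is an Iwahori subgroup and $P_p^+\le H$. Then $H$ lies in a family $(S,I,J,A)$.

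Every other $p\mid N$ satisfies $K_p\le H$, or $p\le\sqrt L$, or $\xi_p\ge\frac12\log p$. Also $[K_p:K_p\cap H]\le p^{O(1)}e^{\xi_p}$. Hence $[K^S:J]\le e^{O(m)}$. The members contain $[J,J]$, so (F1) gives (b).

There are $e^{O(m^2)}$ families satisfying (a) and (b), and each has $|\Hom(J,A)|\le e^{O(m^2)}$. By \eqref{eq:family} we may keep only those with $V\ge F-O(m^2)$. Lemma \ref{lem:extremal} now gives (c).
\end{proof}

We call these families and their members \emph{typical}. We fix a modulus $Q$ for each typical family, and a typical family for each typical subgroup. We always take $C_0$ so large that at least half of the subgroups are typical.

\begin{proposition}\label{prop:regular}
For every $\varepsilon>0$ there is $\delta_0>0$ such that, for $n^{-\delta_0}\le x\le n^{\delta_0}$,
\[
\big|\log(s_{xn}/s_n)-\lambda\log x\big|\le\varepsilon m|\log x|+O_\varepsilon(m).
\]
\end{proposition}

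\begin{proof}
It suffices to prove the lower bound for $s_{xn}/s_n$, since we can exchange $n$ and $xn$. If $|\log x|\ge Cm$ with $C$ large, it follows from Theorem \ref{thm:second}. So let $|\log x|\le Cm$, and let $q_1$ be a large constant.

Let $\cF$ be a typical family. By \eqref{eq:Q}, some prime $q\mid Q$ satisfies $q_1\le q\ll_{q_1}1$. Put $j=\lfloor\log x/\log q\rfloor$. Let $\nu=q$ if $j\ge0$, and let $\nu$ be the largest power of $q$ dividing $Q$ if $j<0$. By \eqref{eq:stable},
\[
m_\nu=m/h+O(m/\sqrt{\log q}),\qquad k_\nu=\kappa\lambda+O(m/\sqrt{\log q}),
\]
and $k_{q\nu}\ll m/\sqrt{\log q}$ when $j<0$. We may therefore change $k_\nu$ to $k_\nu+j$ and obtain a family $\cF'$ of index at most $xn$.

The group $J^{\ab}$ has rank $O(m/\ell)$, by Proposition \ref{prop:typical}(b) and (F2). So \eqref{eq:birkhoff} and \eqref{eq:family} give
\[
\log\frac{|\cF'|}{|\cF|}=j\log q\,\big(m_\nu-2k_\nu-j+O(m/\ell)\big)+O(1).
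\]
Since $m/h-2\kappa\lambda=\lambda$, this is at least $\lambda\log x-\varepsilon m|\log x|-O(m)$ if $q_1$ is large. The pair $(\cF',\nu)$ determines $\cF$, and each subgroup lies in at most $e^{O(m)}$ families. Summing over $\cF$ finishes the proof.
\end{proof}

\subsection{Removing a set of primes}

Let $\Sigma$ be a set of $t=o(m)$ large primes, with product $\Pi$. Let $H$ be typical, with family $(S,I,J,A)$ and modulus $Q$. Then $H$ also lies in a family $(S_0,I_0,J_0,A_0)$ with $S_0=S\setminus\Sigma$. Put $J_1=J_0\cap K^{S\cup\Sigma}$, and call
\[
\cF_1=(S_0,I_0,J_1\times K_\Sigma,A_0)
\]
the \emph{trace} of $H$. Filtering $J_0/J_1\le K_\Sigma$ by the primes of $\Sigma$ gives successive quotients $R_p\le K_p$. Put $c_p=[K_p:R_p]$ and $c_\Sigma=\prod c_p$. The trace has index $[K:H]/c_\Sigma$. By (F1), $|R_p^{\ab}|\ll c_p^{O(1)}$.

\begin{lemma}\label{lem:trace}
\textup{(a)} We have $c_\Sigma\le(e^m\Pi)^{O(1)}$. Given the trace, there are at most $(e^m\Pi)^{O(t+1)}$ possibilities for $J_0$. Given also $J_0$, there are at most $|\cF_1|\prod_{p\in\Sigma}|\Hom(R_p,A_0)|$ possibilities for $H$.

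\textup{(b)} If $Y$ is a finite abelian group of bounded rank, then
\[
\log|\Hom(Y,A_0)|=\kappa\lambda\log|Y/Y^Q|+O\big(m\sqrt{\log|Y|}+t\log|Y|\big).
\]
\end{lemma}

\begin{proof}
The group $J_0$ contains $K^{S_0}(N_2\Pi)$ and is generated by $J_1$ and $O(t)$ further elements. The last claim of (a) follows from \eqref{eq:family} and the filtration. For (b), note that $A_0$ is a subgroup of $A$ whose quotient is generated by $rt$ elements. Thus $r_\nu(A_0)=k_\nu+O(t)$. Now apply \eqref{eq:stable} and Cauchy--Schwarz.
\end{proof}

\section{The special linear case}\label{sec:SL}

Here $G=\SL_d$, so $h=d$. An element $w\in\cC$ is a real multiple of a matrix in $\GL_d(\Q)$, and $\partial w\in\Q^*/\Q^{*d}$ is the determinant of that matrix. We say that $w$ is \emph{ramified} at $p$ if $d\nmid v_p(\partial w)$.

\subsection{Rank one}\label{sec:SL2}

Let $d=2$ and $\ci(\Delta,\Gamma_0)\le n$. There are $n^{O(n)}$ possibilities for $H=\Delta\cap\Gamma_0$. Every $g\in\Delta$ satisfies
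\[
[\Gamma_0:\Gamma_0\cap g\Gamma_0g^{-1}]\le[\Gamma_0:H\cap gHg^{-1}]\le n.
\]
The elements of $\cC$ with this property fill $O(n^2)$ cosets of $\Gamma_0$, and hence $O(n^3)$ cosets of $H$. As $\Delta$ is a union of at most $n$ of these, $\CG_n\le n^{O(n)}$. On the other hand, $\Gamma$ has a nonabelian free subgroup of finite index, and that group has at least $k!$ subgroups of index $k$. With (F4), this proves Theorem \ref{thm:main} for $d=2$.

\subsection{Ramified normalizers}

Let $d\ge3$. Every arithmetic lattice in $G(\Q)$ is conjugate into $\Gamma_0$, so the difficulty lies with ramified elements. We show that few subgroups are normalized by them.

\begin{lemma}\label{lem:AL}
Let $p$ be large. Let $R\le K_p$ have finite index $c$, and let it be normalized by $w\in\GL_d(\Q_p)$ with $d\nmid v_p(\det w)$. Let $Y$ be the largest abelian quotient of $R$ on which $w$ acts trivially, and let $Y'$ be its prime-to-$p$ part. Then $c\ge p$ and $|Y'|^{d+1}\ll c$, and the $p$-part of $Y$ has rank at most $\frac12\dim G$.
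\end{lemma}

\begin{proof}
The image of $w$ in $\PGL_d(\Q_p)$ lies in a compact group. Passing to its prime-to-$p$ part keeps the hypothesis and can only enlarge $Y$. So assume that this image has finite order prime to $p$.

Take a lattice chain $(\cL_i)_{i\in\Z}$, with $\cL_{i+a}=p\cL_i$, that is maximal among those preserved by $R$ and $w$. Then $R$ fixes each $\cL_i$, and $w$ shifts the indices by a number not divisible by $a$. By maximality, the kernel of the action of $R$ on the spaces $\cL_i/\cL_{i+1}$ is its largest normal pro-$p$ subgroup $U$. Let $Y_0X_0\le R/U$ be as in the proof of Lemma \ref{lem:local}.

The group $R/U$ has no quotient of order $p$. By coprime action, the centralizer $C_U(w)$ therefore maps onto the $p$-part of $Y$. This centralizer is a torsion-free $p$-adic analytic pro-$p$ group, so its rank equals its dimension \cite{Kl}. The eigenvalues of $w$ have non-integral valuation, so each has multiplicity at most $d/2$. The dimension is thus at most $d^2/2-1<\frac12\dim G$.

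Let $Y_1$ be the group of fixed points of $w$ on $Y_0$. Then $|Y'|\ll|Y_0/[Y_0,w]|=|Y_1|$. Suppose that $\tau+1$ characters $\chi$ of $Y_1$ occur in $\bigoplus_{i\bmod a}\cL_i/\cL_{i+1}$ over $\overline\F_p$. Then $Y_1$ spans a commutative algebra of dimension $\tau+1$ and has determinant one, so $|Y_1|\ll p^\tau$.

Let $n_{i\chi}$ be the multiplicities, and put $n_i=\sum_\chi n_{i\chi}$ and $u_\chi=\sum_in_{i\chi}$. The shift by $w$ preserves $n_{i\chi}$, so $u_\chi\ge2\max_in_{i\chi}$. In particular $u_\chi\ge2$ and $d\ge2(\tau+1)$. Since $Y_0X_0$ centralizes $Y_1$, the computation behind \eqref{eq:volume} gives $c\gg p^u$ with
\begin{align*}
u&=\tfrac12\Big(d^2+\sum n_i^2\Big)-\sum n_{i\chi}^2\ \ge\ \tfrac12d^2-\tfrac12\sum n_{i\chi}^2\ \ge\ \tfrac12d^2-\tfrac14\sum u_\chi^2\\
&\ge\tfrac12d^2-\tau-\tfrac14(d-2\tau)^2=\tfrac14d^2+\tau(d-1-\tau).
\end{align*}
The last expression exceeds $2$. It also exceeds $(d+1)\tau$, because $d^2/4\ge(\tau+1)^2$.
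\end{proof}

Put $\delta_1=1-\kappa/(d+1)>0$. Take $\delta_0$ from Proposition \ref{prop:regular}, with $\varepsilon$ small in terms of $d$. Put $t_0=m(\log\ell)^{-1/3}$. Call a typical $H$ \emph{exceptional} if either
\begin{itemize}
\item[(i)] some $w\in\cC$ normalizing $H$ is ramified at $t_0/3$ or more primes of $S$, or
\item[(ii)] $c_\Sigma\ge n^{\delta_0}$ for some set $\Sigma$ of at most $t_0$ primes.
\end{itemize}

\begin{lemma}\label{lem:exceptional}
For every fixed $C$, at most $e^{F-Cm^2}$ subgroups are exceptional.
\end{lemma}

\begin{proof}
In case (ii), $H$ is generated by $O(t_0)$ elements and $H\cap K^\Sigma$, which has index at most $n^{1-\delta_0}$ in $K^\Sigma$. There are at most $n^{O(t_0)}s_{n^{1-\delta_0}}$ such groups, which is few enough.

In case (i), fix the family. The element $w$ normalizes $I$. It acts on the factor of $T_S$ at $p$ by a cyclic permutation of the $d$ coordinates, and this permutation is nontrivial exactly when $w$ is ramified at $p$. There are $e^{O(m)}$ such actions; fix one. It preserves $B=(H\cap I)/I^+$.

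By \eqref{eq:Q} there is a prime $q\mid Q$ with $q\equiv1\pmod d$ and $\log q\gg\log\ell$. By \eqref{eq:stable}, $k_q\asymp m$ and $m_q-k_q\asymp m$, and $q\mid p-1$ for all but $o(t_0)$ primes $p\in S$. The Sylow $q$-subgroups of $T_S$ and $T_S/B$ split into at most $d$ eigenspaces for $w$, with invariants $m_{\nu\chi}$ and $k_{\nu\chi}$. As $d\ge3$, a nontrivial permutation does not act as a scalar. Hence $m_q-m_{q\chi}\gg t_0$ for every $\chi$.

Apply \eqref{eq:birkhoff} to each eigenspace. The quantity $k_\nu(m_\nu-k_\nu)$ in $V$ is replaced by $\sum_\chi k_{\nu\chi}(m_{\nu\chi}-k_{\nu\chi})$, which is no larger. For $\nu=q$ the loss is
\[
\sum_{\chi\ne\chi'}k_{q\chi}(m_{q\chi'}-k_{q\chi'})\gg mt_0 .
\]
To see this, choose $\chi$ maximizing $k_{q\chi}$ and $\chi'$ maximizing $m_{q\chi'}-k_{q\chi'}$. Both maxima are $\gg m$. If $\chi\ne\chi'$ the sum is $\gg m^2$, and otherwise it is $\gg m(m_q-m_{q\chi})$. So the invariant $B$ form a proportion at most $n^{O(1)}\exp(-c_2mt_0\log\ell)$ of the total, for some $c_2>0$. Since $t_0\log\ell/m\to\infty$, summing over families proves the lemma.
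\end{proof}

\begin{lemma}\label{lem:rare}
There are $p_1,\delta_2>0$ with the following property. Let $\Sigma$ be a set of $t\le t_0$ primes greater than $p_1$, with product $\Pi$. Consider the typical non-exceptional $H$ that are normalized by some $w\in\cC$ whose ramified primes above $p_1$ are exactly those of $\Sigma$. Their number is at most $e^{O(m)}\Pi^{-\delta_2m}s_n$.
\end{lemma}

\begin{proof}
Assume $\Sigma\ne\emptyset$. Fix $Q$, for which there are $L^{O(1)}$ choices, and fix $c=c_\Sigma<n^{\delta_0}$. The element $w$ is unramified on $S_0$, so it acts trivially on $T_{S_0}$. The homomorphism $J_0\to A_0$ defining $H$ is therefore $w$-invariant.

Given $J_0$, the action of $w$ on $J_0^{\ab}$ has $(e^m\Pi)^{O(1)}$ possibilities. Indeed, this bounds the index of the image of $J_0$ in its normalizer in $\prod\PGL_d(\Q_p)$, taken over the primes $p\mid N_2\Pi$ outside $S_0$. Each $R_p$ is normalized by $w$; let $Y_p$ be its quotient from Lemma \ref{lem:AL}. As in Lemma \ref{lem:trace}(a), the number of $H$ with a given trace $\cF_1$ is at most
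\[
(e^m\Pi)^{O(t+1)}\,|\cF_1|\,\max\prod_{p\in\Sigma}|\Hom(Y_p,A_0)|,
\]
the maximum being over the possible $J_0$ and $w$. Let $Q_p$ be the $p$-part of $Q$, and put $x=\prod_{p\in\Sigma}Q_p^{\dim G}$. If $p_1$ is large, Lemmas \ref{lem:AL} and \ref{lem:trace}(b) give $c\ge\Pi$ and
\[
\prod_{p\in\Sigma}|\Hom(Y_p,A_0)|\le c^{(1-\delta_1/2)\lambda}\,x^{\kappa\lambda/2}.
\]

Now replace $K_\Sigma$ in $\cF_1$ by $\prod_{p\in\Sigma}K_p(Q_p)$. This group has index at most $x$ and abelianization $\prod(\Z/Q_p)^{\dim G}$. We obtain a family of index at most $nx/c$ that determines $\cF_1$. By Lemma \ref{lem:trace}(b) it has at least $x^{0.9\kappa\lambda}|\cF_1|$ members. Summing over traces and using Proposition \ref{prop:regular},
\[
\sum|\cF_1|\le e^{O(m)}x^{-0.9\kappa\lambda}s_{nx/c}\le e^{O(m)}x^{(1.1-0.9\kappa)\lambda}c^{-(1-\delta_1/4)\lambda}s_n .
\]
As $\kappa>3$, the total exponent $(1.1-0.4\kappa)\lambda$ of $x$ is negative. Since $t=o(m)$ and $p_1$ is large, $(e^m\Pi)^{O(t+1)}\le c^{\delta_1\lambda/8}$. So there are at most $e^{O(m)}c^{-\delta_1\lambda/8}s_n$ groups $H$. Sum over $Q$ and over $c\ge\Pi$.
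\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $d\ge3$. We first prove that
\begin{equation}\label{eq:goal}
\CG_n\le e^{O(m)}s_n .
\end{equation}

\emph{Conjugating into $\Gamma_0$.} Each double coset of $\Gamma_0$ in $\GL_d^+(\Q)$ contains equally many left and right cosets. So we may fix one set of representatives for both the left and the right cosets. Let $\ci(\Delta,\Gamma_0)\le n$. Put $\Delta^0=\Delta\cap G(\Q)$ and $b=[\Delta^0:\Delta\cap\Gamma_0]$. Let $g$ be the representative carrying $\Z^d$ to the lattice spanned by $\Delta^0\Z^d$, and put
\[
\Delta'=g^{-1}\Delta g,\qquad H=g^{-1}\Delta^0g,\qquad \cL=g^{-1}\Z^d .
\]
Then $\cL$ determines $g$, so $(\cL,\Delta')$ determines $\Delta$. Comparing covolumes shows that $H$ has index at most $n/b^2$ in $\Gamma_0$.

The lattice $\cL\subset\Z^d$ lies in no $p\Z^d$, and it is preserved by a subgroup $H_1$ of index $b$ in $H$. If $K_p(p^j)\le H_1$, then elementary matrices show that $p^{2j}\Z_p^d\subset\cL\otimes\Z_p$. By (F1) there are $n^{O(1)}$ possibilities for $\cL$. By Lemma \ref{lem:reduce}(d), each $H$ thus comes from at most $e^{O(m^2)}$ groups $\Delta$, with a constant independent of $C_0$. Take $C_0$ large. Then the atypical and the exceptional $H$ account for at most $s_n$ groups $\Delta$. From now on $H$ is typical and not exceptional.

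\emph{Counting $\cL$.} Now $b\le e^{O(m)}$, so $H_1\cap K^S$ has level $e^{O(m)}$. This leaves $e^{O(m)}$ choices for $\cL$ away from $S$. For $p\in S$ write $[I_p^+:I_p^+\cap H_1]=p^{j_p}$, so that $\prod p^{j_p}\le b$. If $j_p=0$, then $\cL\otimes\Z_p$ belongs to the lattice chain of $I_p$, and there are $d$ choices. Otherwise there are $p^{O(j_p)}$ choices. Altogether $\cL$ has $e^{O(m)}$ possibilities.

\emph{Counting $\Delta'$.} Let $\Sigma$ be the set of primes at which some element of $\Delta'$ is ramified, with cardinality $t$ and product $\Pi$. A random element of $\Delta'/H$ is ramified at each $p\in\Sigma$ with probability at least $\frac12$. Only the $O(m/\ell)$ prime factors of $N_2$ can lie in $\Sigma\setminus S$. As $H$ is not exceptional, $t\le t_0$.

The group $\Delta'/H$ is generated by $t+1$ elements of order dividing $d$ in $W=N_\cC(H)/H$. The normalizer of $H$ in $G(\A_f)$ lies in the product of $I$ and the normalizer of $J$, and the latter has measure at most $1$. Also $|\partial W|\le e^{O(m)}$. So the image $A$ of $I$ is a normal subgroup of $W$ of index $e^{O(m)}$.

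Let $w\in W$ be unramified outside $\Sigma$. It acts trivially on $A$ modulo the image of $T_{S\cap\Sigma}$. If $w^d=(wa)^d=1$ with $a\in A$, then $a^d$ lies in that image, which leaves $\Pi^re^{O(m)}$ choices for $a$. Hence the number of $\Delta'$ with given $H$ and $\Sigma$ is at most
\[
(e^m\Pi)^{O(t+1)}\le e^{O(m)}\Pi^{\delta_2m/4}.
\]
Here we used $t=o(m)$ and $\Pi\ge t!$.

\emph{Summing.} By averaging again, some $w\in\Delta'$ is ramified at a subset of $\Sigma$ with product at least $\Pi^{1/2}$. There are at most $\Pi$ subsets. By Lemma \ref{lem:rare}, at most $e^{O(m)}\Pi^{1-\delta_2m/2}s_n$ groups $H$ occur with a given $\Sigma$. The sum of $\Pi^{1-\delta_2m/4}$ over all positive integers $\Pi$ is bounded, and \eqref{eq:goal} follows.

\emph{Other lattices.} Let $\Gamma\ge\Gamma_0(N_1)$. In each typical family replace $J$ by $J'=J\cap K^S(N_1)$. The members of the new family have index at most $n$ in $K(N_1)$. Since $|J/J'|\ll1$, we have $|\Hom(J,A)|\le e^{O(m)}|\Hom(J',A)|$, and at most $e^{O(m)}$ groups $J$ give the same $J'$. Thus $s_n\le e^{O(m)}s_n(\Gamma_0(N_1))$.

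Put $c=\ci(\Gamma,\Gamma_0)$. By (F4), \eqref{eq:goal} and Proposition \ref{prop:regular}, for every large constant $x$,
\[
\CG_n(\Gamma,G(\R))\le e^{O(m)}s_{cn}\le e^{O(m)}x^{-\lambda/2}s_{xcn}\le e^{O(m)}x^{-\lambda/2}s_{xcn}(\Gamma_0(N_1)).
\]
For large $n$ the implied constants do not depend on $x$. Choose $x$ so that $e^{O(m)}x^{-\lambda/2}\le1$. As $\Gamma_0(N_1)$ has finite index in $\Gamma$, we get $\CG_n(\Gamma,G(\R))\preceq s_n(\Gamma)$. The reverse inequality is trivial. \qed

\section{The remaining cases}\label{sec:other}

Suppose that $G$ is not of type $A$. Fix $\varepsilon\in(0,1)$ with $\kappa/(1+\varepsilon)>h$. For a compact group $R$, let $a_Q(R)$ be the order of its largest abelian quotient of exponent dividing $Q$.

\begin{lemma}\label{lem:better}
Let $Q$ be large, and let $p\equiv-1\pmod Q$ be a prime with $Q<p\le Q^{1+\varepsilon}$. There is a compact open $D\le G(\Q_p)$ with $\ci(D,K_p)\le p^{O(1)}$ such that, for every open $R\le K_p$,
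\[
\frac{a_Q(D)^\kappa}{\ci(D,K_p)}\gg\frac pQ\cdot\frac{a_Q(R)^\kappa}{[K_p:R]} .
\]
\end{lemma}

\begin{proof}
Define $\beta$ by $p^\beta=Q^\kappa$, so that $h<\beta<h+\frac12$. For an irreducible root system $X$ with Coxeter number $h_X$, let $\varrho_X$ be the largest dimension of a $(-1)$-eigenspace in its Weyl group. Put
\[
v(X)=(\beta-h_X)\varrho_X+\tfrac12|X|,
\]
and extend $v$ additively to reducible systems. If $-1$ lies in the Weyl group, then $v(X)=\beta\rank X-\frac12|X|$. Otherwise $\varrho_{A_j}=\lceil j/2\rceil$, $\varrho_{D_j}=j-1$ for odd $j$, and $\varrho_{E_6}=4$. Let $v_K$ be the maximum of $v$ over the Levi subsystems of $\Phi$.

\emph{Subgroups of $K_p$.} Apply Lemma \ref{lem:local} to $R$ with $P\le K_p$. Then $\Psi$ is a Levi subsystem; let $\Psi_i$ be its components, with ranks $r_i$ and Coxeter numbers $h_i\le h$. We have $p\nmid Q$, and $\gcd(Q,f_e(p))\ll1$ for $e\ne2$. So $a_Q(R)\ll Q^{\tau_2}$, where $\tau_2$ is the number of factors of $Z$ of order $f_2(p)$.

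The torus $\mathbf T$ is described by an element of the Weyl group of $\Psi$, and $\tau_2$ is the dimension of its $(-1)$-eigenspace on the orthogonal complement of $\Psi'$. Splitting this eigenspace along the components gives $\tau_2=\sum\tau_i$, with $\tau_i\le\varrho_{\Psi_i}$. By Lemma \ref{lem:roots}, $|\Psi'\cap\Psi_i|\le h_i(r_i-\tau_i)$. The exponent $u$ in \eqref{eq:volume} therefore satisfies
\[
\beta\tau_2-u\le\sum_i\big((\beta-h_i)\tau_i+\tfrac12|\Psi_i|\big)-\tfrac12|\Phi|\le v_K-\tfrac12|\Phi| .
\]
Hence $a_Q(R)^\kappa/[K_p:R]\ll p^{v_K-|\Phi|/2}$.

\emph{The group $D$.} Take a proper subset of the extended Dynkin diagram that contains the affine node as an isolated vertex, and whose root system $\Psi^*$ has $-1$ in its Weyl group. Let $P$ be the corresponding parahoric subgroup, and let $\mathbf T$ be a maximal torus of type $-1$ in its reductive quotient. Then $\mathbf T=\mathbf T_0\mathbf T'$, where $\mathbf T_0$ lies in the rank one factor of the affine node and $\mathbf T'$ is the complementary subtorus centralizing that factor.

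The group $\mathbf T_0(\F_p)$ is cyclic of order $p+1$. Let $D\le P$ be the preimage of the group generated by $\mathbf T'(\F_p)$ and the subgroup of order $Q$ in $\mathbf T_0(\F_p)$. The preimage of $\mathbf T'(\F_p)$ lies in $K_p$. Therefore
\[
a_Q(D)\gg Q^{\rank\Psi^*},\qquad \mu(D)^{-1}\asymp p^{(|\Phi|+|\Psi^*|)/2+1}/Q,\qquad [D:D\cap K_p]\le Q .
\]
Since $\ci(D,K_p)=\mu(D)^{-1}[D:D\cap K_p]^2$, we get
\[
a_Q(D)^\kappa/\ci(D,K_p)\gg (p/Q)\,p^{v(\Psi^*)-2-|\Phi|/2}.
\]
It remains to choose $\Psi^*$ with $v(\Psi^*)-2\ge v_K$.

\emph{Choosing $\Psi^*$.} In the following types, inspection of the Levi subsystems gives the values shown. The first factor $A_1$ is the affine node.
\[
\begin{array}{c|c|c|c}
\Phi& v_K&\Psi^*&v(\Psi^*)-2\\ \hline
C_2&2\beta-4&A_1\times A_1&2\beta-4\\
C_3&2\beta-2&A_1\times C_2&3\beta-7\\
G_2&2\beta-6&A_1\times A_1&2\beta-4\\
F_4&3\beta-9&A_1\times C_3&4\beta-12\\
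E_6&4\beta-12&A_1\times A_1^3&4\beta-6\\
E_7,\ E_8&6\beta-30&A_1\times D_6&7\beta-33
\end{array}
\]
Now let $\Phi=X_r$ be $B_r$ with $r\ge3$, or $C_r$ or $D_r$ with $r\ge4$. Put $j_0=(\beta+1)/4$ in types $B$ and $C$, and $j_0=(\beta+3)/4$ in type $D$. Thus $\frac r2+\frac14<j_0<\frac r2+\frac38$. We have
\[
v(A_{a-1})\le\tfrac12(\beta-1)a,\qquad v(X_j)\le\tfrac12(\beta-1)j+j_0^2-(j-j_0)^2,
\]
with equality in the second bound unless $X_j=D_j$ with $j$ odd. Hence $v_K\le\frac12(\beta-1)r+j_0^2$.

The nodes other than the affine node and its neighbor form $C_{r-1}$ in type $C$, and $A_1\times X_{r-2}$ otherwise. Choose $j$ with $|j-j_0|\le1$, where $j\equiv r\pmod2$ in type $B$, $j\equiv r-1\pmod 2$ in type $C$, and $j$ is even in type $D$. Let $\Psi^*$ consist of the affine node, $X_j$, and as many further factors $A_1$ as fit among those nodes. Then
\[
v(\Psi^*)-2=\tfrac12(\beta-1)r+j_0^2-(j-j_0)^2+\epsilon_0 .
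\]
Here $\epsilon_0=\beta-3$ in type $B$ and in type $D$ with $r$ even, and $\epsilon_0=(\beta-5)/2$ in the other cases. Always $\epsilon_0\ge1$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:other}}

At least $s_n/L^{O(1)}$ typical subgroups share a modulus $Q$. Take a prime $q\asymp Q^{\varepsilon/3}$ not dividing $Q$. Apply Chowla's conjecture to the $q-1$ reduced classes modulo $Qq$ that are congruent to $-1$ modulo $Q$. It gives $\gg Q^{\varepsilon/3}$ primes $p\equiv-1\pmod Q$ below $Q^{1+\varepsilon}$. Since $\log Q\gg\ell$, there is a fixed $\delta\in(0,\frac14)$ for which we can choose a set $\Sigma$ of $t=\lfloor L^{2\delta}\rfloor$ such primes, all greater than $Q^{1+\varepsilon/5}$.

By Lemma \ref{lem:trace}(a), $c_\Sigma\le e^{O(m)}$. So at least $e^{-O(m)}s_n$ of our subgroups have the same value $c_\Sigma=c$. For $p\in\Sigma$ let $D_p$ be the group of Lemma \ref{lem:better}. Put $c_p^*=\ci(D_p,K_p)$, $c^*=\prod c_p^*$, and
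\[
\pi_p=\max_{R\le K_p}\big(\kappa\log a_Q(R)-\log[K_p:R]\big)\ge0 .
\]
Fix a small $\eta>0$. By (F2), $\log a_Q(R)\ll\ell$ for all $R$. Hence
\[
\kappa\log a_Q(R_p)\le(1-2\eta)(\pi_p+\log c_p)+O(\eta\ell).
\]
Lemmas \ref{lem:trace}(b) and \ref{lem:better} now give
\begin{align*}
\log|\Hom(R_p,A_0)|&\le\lambda\big(\pi_p+(1-\eta)\log c_p+O(\eta\ell)\big),\\
\log|\Hom(D_p,A_0)|&\ge\lambda\big(\pi_p+\log c_p^*+\tfrac\varepsilon5\log Q-o(\ell)\big).
\end{align*}

In each trace $\cF_1$ that occurs, replace $K_\Sigma$ by $\prod D_p$. The construction behind \eqref{eq:family} yields $|\cF_1|\prod|\Hom(D_p,A_0)|$ compact open subgroups of $G(\A_f)$. By (F1) and (F4), they give distinct lattices whose commensurability index with $\Gamma_0$ is at most $n'=nc^*/c$. Each lattice arises from at most $e^{O(m)}$ traces. On the other hand, by Lemma \ref{lem:trace}(a), at most $e^{O(mt)}|\cF_1|\max\prod|\Hom(R_p,A_0)|$ of our subgroups have trace $\cF_1$. Summing over traces,
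\[
\log\CG_{n'}\ge\log s_n+\lambda\big(\log c^*-(1-\eta)\log c\big)+\lambda t\big(\tfrac\varepsilon5\log Q-O(\eta\ell)\big).
\]
By Proposition \ref{prop:regular},
\[
\log s_{n'}\le\log s_n+\lambda\big((1+\eta)\log c^*-(1-\eta)\log c\big)+O(m).
\]
We have $\log c^*\ll t\ell$. For small $\eta$ it follows that $\log(\CG_{n'}/s_{n'})\gg mt\ell\gg L^{1+2\delta}$. As $\log n'\sim L$, this proves the first assertion. The second follows because $s_{Cn}=n^{o(1)}s_n$ for fixed $C$, by Proposition \ref{prop:regular}. \qed

\section{Final remarks}

We have not been able to remove the hypothesis from Theorem \ref{thm:other}. It is used only to find primes $p\equiv-1\pmod Q$ slightly larger than $Q$. The modulus $Q$ is dictated by the typical subgroups, so we cannot average over it. Outside type $A$, our results place $\log(\CG_n/s_n)$ below a constant times $(\log n/\log\log n)^2$ for all large $n$, and conditionally above $(\log n)^{1+\delta}$ infinitely often. Its true order is open.

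For $\SL_d(\Z)$ with $d\ge3$, inequality \eqref{eq:goal} bounds $\log(\CG_n/s_n)$ by $O(\log n/\log\log n)$. We do not know whether $\CG_n/s_n$ tends to $1$. Our method ignores the bounded primes, and this finer question seems to depend on them.

\end{document}
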